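\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cO{\mathcal{O}}
\newcommand\bP{\mathbf{P}}
\newcommand\bA{\mathbf{A}}
\newcommand\NN{\mathbb{N}}
\newcommand\oX{\overline{X}}
\newcommand\oB{\overline{B}}
\newcommand\tB{\widetilde{B}}
\newcommand\tT{\widetilde{T}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title{Weak toroidalization by lifting vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weak toroidalization theorem of Abramovich, Denef and Karu, with all of its conclusions, over an arbitrary field of characteristic zero. We construct a possibly singular model of the source to which the logarithmic vector fields of the base lift locally. Its functorial resolution is then toroidal over the base. Neither semistable reduction nor torification is needed.
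\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the following theorem of Abramovich, Denef and Karu \cite[Theorem 1.1]{ADK}. It sharpens a result that Abramovich and Karu \cite{AK} had obtained over algebraically closed fields.

\begin{theorem}\label{th-main}
Let $f:X\to B$ be a dominant morphism of varieties over a field $k$ of characteristic zero, and let $Z\subsetneq X$ be closed. One can find nonsingular quasi-projective varieties $X'$, $B'$ over $k$, projective birational morphisms $m_X$, $m_B$, and a commutative diagram
$$\begin{array}{lclcl}
U_{X'} & \subset & X' &\stackrel{m_X}{\longrightarrow} & X \\
\downarrow & & \downarrow f' & & \downarrow f\\
U_{B'} & \subset & B' & \stackrel{m_B}{\longrightarrow} & B
\end{array}$$
with the following properties:
\begin{enumerate}
\item $U_{X'}\subset X'$ and $U_{B'}\subset B'$ are strict toroidal embeddings;
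\item $f'$ is toroidal and quasi-projective;
\item $m_X^{-1}(Z)$ is a strict normal crossings divisor disjoint from $U_{X'}$;
\item $m_X$ embeds $U_{X'}$ as an open subset of $X$.
\end{enumerate}
\end{theorem}

The terminology is recalled in Section~\ref{sec-notation}. Our starting point is that a morphism between nonsingular varieties with normal crossings boundaries is toroidal as soon as the logarithmic vector fields of the base lift locally to logarithmic vector fields on the source. Such a lifting property also makes sense when the source is singular. It passes to quotients by finite groups, because lifts can be averaged, and it survives functorial resolution. So we never need to know what the singularities of an intermediate variety look like. What remains is to lift vector fields through a finite extension of function fields, which is a computation in codimension one, and through an extension $F\subset F(t)$, where the lift is given by a formula.

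The proofs in \cite{AK,ADK} fiber $X$ in curves and apply de Jong's equivariant semistable reduction theorem \cite{dJ}. They then use Abhyankar's lemma, make the Galois action toroidal by means of the torific ideal of \cite{AJ}, and resolve the toroidal singularities of the quotient. Illusie and Temkin \cite{IT} treat the quotient by Gabber's modification theorem instead. Abramovich, Temkin and W{\l}odarczyk \cite{ATW} avoid alterations by developing a relative principalization algorithm on logarithmic stacks, based on logarithmic derivations. The last two works prove considerably more general results. We use none of these tools. Beyond textbook algebraic geometry, our only input is functorial resolution of a single variety with an ideal (Theorem~\ref{th-res}). Canonical resolution and its invariance under formal isomorphisms are invoked in \cite{ADK} too. There they could be replaced by weaker statements, whereas here functoriality is essential.

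Several ideas are borrowed. Bogomolov and Pantev \cite{BP} proved weak resolution by viewing a variety as a finite cover of a family of rational curves; see also \cite{Paranjape}. They avoid group actions by Belyi's method, where we average. The family of curves in \ref{sec-separate} consists of rational normal curves through the coordinate points, as in \cite{Kapranov}. Lemma~\ref{lem-crit} is a special case of results of Kato \cite{Kato}, and our proof adapts that of Denef \cite{Denef}. The lifting of vector fields to functorial resolutions, Lemma~\ref{lem-res}, appears for normal complex pairs in the work of Greb, Kebekus and Kov\'acs \cite[\S4]{GKK}. Lemma~\ref{lem-finite} rests on the classical behavior of logarithmic forms under tame ramification. We prove all of these lemmas. Our contribution is to carry the lifting property, rather than a toroidal structure, through the construction.

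\section{Notation and definitions}\label{sec-notation}

The field $k$ has characteristic zero. Varieties are integral, separated and of finite type over $k$, and a \emph{function field} is a finitely generated extension of $k$. A \emph{model} of a function field $K$ is a projective variety $X$ with an identification $k(X)=K$. Morphisms of models are understood to induce the given inclusion of fields. All derivations are $k$-linear.

\subsection{Toroidal morphisms}
We abbreviate ``strict normal crossings'' to \emph{snc}. If $D$ is an snc divisor on a nonsingular variety $X$, then $X\setminus D\subset X$ is a strict toroidal embedding. These are the only toroidal embeddings that will occur.

Let $(B,E)$ be a second such pair, and $f:X\to B$ a dominant morphism with $f^{-1}(E)\subset D$. As in \cite{ADK}, $f$ is \emph{toroidal} if, after base change to an algebraic closure $\bar k$, it is formally isomorphic at each closed point to a dominant toric morphism at a closed point, in such a way that $D$ and $E$ correspond to the complements of the tori.

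\subsection{Logarithmic vector fields}\label{sec-log}
Let $(X,D)$ be as above. A derivation $\delta$ of $k(X)$ is \emph{logarithmic at} $x\in X$ if it preserves $\cO_{X,x}$ and $\delta z_j/z_j\in\cO_{X,x}$, where the $z_j$ are local equations of the components of $D$ through $x$. These derivations form the stalk of $T_X(-\log D)$.

For the second condition it is enough that $\delta g/g\in\cO_{X,x}$ for a single function $g=u\prod z_j^{e_j}$, with $u$ a unit and all $e_j>0$. Indeed, in the sum $\delta g/g=\delta u/u+\sum e_j\,\delta z_j/z_j$, only the term $e_j\,\delta z_j/z_j$ can have a pole along $z_j=0$.

\begin{lemma}\label{lem-crit}
Let $f:X\to B$ be a dominant morphism of nonsingular varieties with snc divisors $D$ and $E$, such that $f^{-1}(E)\subset D$. Suppose that for each $x\in X$, every derivation of $k(B)$ logarithmic at $f(x)$ extends to a derivation of $k(X)$ logarithmic at $x$. Then $f$ is toroidal.
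\end{lemma}

\begin{proof}
By hypothesis, the map $T_X(-\log D)\to f^*T_B(-\log E)$ is surjective. This remains true over $\bar k$, where we now work at a closed point $x$. Choose local functions $x_1,\dots,x_n$ such that $x_1,\dots,x_r,x_{r+1}-1,\dots,x_n-1$ are regular parameters at $x$ and $x_1\cdots x_r$ defines $D$. Choose $y_1,\dots,y_m$ at $f(x)$ in the same way.

If $g\in\widehat\cO_{X,x}$ is a unit times a monomial, let $\lambda(g)\in\bar k^n$ be the value at $x$ of the row vector $(g^{-1}x_j\,\partial g/\partial x_j)_j$. Then $\lambda$ turns products into sums, $\lambda(x^a)=a$, and the first $r$ entries of $\lambda(g)$ vanish when $g$ is a unit. Since $f^{-1}(E)\subset D$, we can write
$$y_i=v_i\,x^{a_i},\qquad v_i\in\widehat\cO_{X,x}^\times,\quad a_i\in\NN^n\qquad(1\le i\le m).$$
Surjectivity says that $\lambda(y_1),\dots,\lambda(y_m)$ are linearly independent. The first $r$ entries of $a_i$ are those of $\lambda(y_i)$. The others can be chosen freely, at the cost of changing $v_i$. For $m<i\le n$ choose all of $a_i\in\NN^n$ freely, and put $y_i=x^{a_i}$, $v_i=1$.

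Let $A$ and $\Lambda$ be the square matrices with rows $a_i$ and $\lambda(y_i)$. As a polynomial in the free entries, $\det A\cdot\det\Lambda$ is nonzero: with values in $\bar k$, we can make both matrices equal to an invertible matrix whose first rows are $\lambda(y_1),\dots,\lambda(y_m)$. We may therefore choose the free entries in $\NN$ so that both determinants are nonzero.

The group $\widehat\cO_{X,x}^\times$ is divisible and $\det A\ne0$, so there are units $w_j$ with $v_i=\prod_j w_j^{a_{ij}}$ for all $i$. With $z_j=w_jx_j$ we get $y_i=z^{a_i}$. Hence $\Lambda=AM$, where $M$ has rows $\lambda(z_j)$, and $M$ is invertible. For $j>r$ the function $z_j$ is a unit. Thus $M$ is block triangular, and $(\partial z_j/\partial x_l)_{j,l>r}$ is invertible at $x$. For $j\le r$ we have $dz_j=w_j\,dx_j$ at $x$. It follows that the $z_j-z_j(x)$ are regular parameters. Finally, $z_1\cdots z_n$ defines $D$ and $y_1\cdots y_m$ defines $E$. So the dominant toric morphism $\bA^n\to\bA^m$ with exponents $a_1,\dots,a_m$ is a formal model of $f$ at $x$.
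\end{proof}

\subsection{Resolution of singularities}
We quote Hironaka's theorem in the following functorial form.

\begin{theorem}[{\cite[Theorem 1.1.11]{Temkin}}]\label{th-res}
To each reduced excellent noetherian $\mathbb Q$-scheme $X$ with a nowhere dense closed subscheme $V$ one can assign a sequence of blowups $X'\to X$, with centers over $V\cup\Sing X$, such that $X'$ is regular and $V\times_XX'$ is a Cartier divisor with snc support. Up to omitting empty blowups, the assignment commutes with pullback along regular morphisms.
\end{theorem}

Regular morphisms are the flat ones with geometrically regular fibers. We apply the theorem only to varieties and their completed local rings, and only in order to prove the next lemma.

\begin{lemma}\label{lem-res}
Let $\cI$ be a nonzero coherent ideal sheaf on a variety $X$, and put $\Sigma=V(\cI)\cup\Sing X$. There is a sequence of blowups $\pi:X'\to X$ with centers over $\Sigma$, such that $X'$ is nonsingular, $D=\pi^{-1}(\Sigma)$ is an snc divisor, and the following holds. If $x'\in X'$ and $x=\pi(x')$, then every derivation $\delta$ of $k(X)$ preserving $\cO_{X,x}$ and $\cI_x$ is logarithmic at $x'$.
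\end{lemma}

\begin{proof}
Let $\cJ$ be the reduced ideal of $\Sing X$, and let $\pi$ be the sequence assigned to $V(\cI\cJ)$. To prove the last assertion we lift the formal flow of $\delta$.

Put $A=\widehat\cO_{X,x}$ and $R=A[[\eps]]$. As $R$ is a completed local ring of $X\times\bA^1$, the morphism $\Spec R\to X$ is regular. In particular $R$ is reduced, and $\cJ R$ is the reduced ideal of its singular locus. Extend $\delta$ to $A$ by continuity, and to $R$ coefficientwise. The automorphism $\sigma=\exp(\eps\delta)$ of $R$ and its inverse $\exp(-\eps\delta)$ preserve $\cI R$. Like all automorphisms, they preserve $\cJ R$. By functoriality, $\sigma$ lifts to an automorphism of $X'\times_X\Spec R$.

Modulo $\eps$, this lift is an automorphism of $X''=X'\times_X\Spec A$ over $\Spec A$. It is the identity, because $X''\to\Spec A$ is a sequence of blowups. Modulo $\eps^2$, the lift is therefore $1+\eps\delta''$, where $\delta''$ is a derivation of $\cO_{X''}$ agreeing with $\delta$ on $\cO_{X,x}$.

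Let $\cO'=\cO_{X',x'}$, and let $\cO''$ be the local ring of $X''$ at a point over $x'$. It is faithfully flat over $\cO'$. Write a given $g\in\cO'$ as $a/b$ with $a,b\in\cO_{X,x}$. Then
$$b^2\,\delta g=b\,\delta a-a\,\delta b=b^2\,\delta''g\ \in\ \cO'\cap b^2\cO''=b^2\cO'.$$
Thus $\delta$ preserves $\cO'$. For $c\in(\cI\cJ)_x$, the coefficient of $\eps$ in $\sigma(c)$ shows that $\delta c\in\cO_{X,x}\cap\cI\cJ A=(\cI\cJ)_x$. Hence $\delta$ preserves $\cI\cJ\cO'$, which defines a divisor with support $D$. By \ref{sec-log}, $\delta$ is logarithmic at $x'$.
\end{proof}

\subsection{Vector fields on singular varieties}\label{sec-der}
Let $K$ be a function field, $S\subset K^\times$ a finite set, and $R\subset K$ a $k$-subalgebra with fraction field $K$. We write $\Der(R,S)$ for the $R$-module of derivations $\delta$ of $K$ such that
$$\delta(R)\subset R\qquad\text{and}\qquad \delta s/s\in R\quad\text{for all }s\in S.$$
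The second condition then holds for all $s$ in the group generated by $S$. Hence $\Der(R,S)\subset\Der(R',S)$ whenever $R'$ is obtained from $R$ by adjoining elements of this group and localizing.

For a variety $X$ with function field $K$, let $X_S$ be the open set on which all elements of $S$ are units. Its complement is the zero set of the nonzero coherent ideal
$$\cI_S=\cO_X\cap\bigcap_{s\in S}\bigl(s\,\cO_X\cap s^{-1}\cO_X\bigr).$$
An element of $\Der(\cO_{X,x},S)$ preserves the stalk of each term of this intersection, so it preserves $(\cI_S)_x$.

Let $f:X\to B$ be dominant and $T\subset k(B)^\times$ finite. We call $f$ \emph{$(S,T)$-submersive} if, for each $x\in X$, every element of $\Der(\cO_{B,f(x)},T)$ extends to an element of $\Der(\cO_{X,x},S)$. An $(S,T)$-submersive morphism followed by a $(T,T')$-submersive one is $(S,T')$-submersive.

\section{Proof}

\subsection{Reduction to projective models}\label{sec-reduction}
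Let $f$ and $Z$ be as in Theorem~\ref{th-main}. Blow up $Z$, then apply Chow's lemma to the result and to $B$. This gives projective birational morphisms $X_1\to X$ and $B_1\to B$ from quasi-projective varieties, such that the preimage $Z_1$ of $Z$ is the support of an effective Cartier divisor. Take projective closures $X_1\subset\oX$ and $B_1\subset\oB$. Let $U\subset X_1\setminus Z_1$ be a nonempty nonsingular open set on which $X_1\to X$ is an open embedding. It suffices to prove the following.

\begin{itemize}
\item[$(*)$] There are nonsingular models $\oX'\to\oX$ and $\oB'\to\oB$ of $k(X)$ and $k(B)$, with snc divisors $D$ and $E$, and a toroidal morphism of models $\bar f:\oX'\to\oB'$, such that $\oX'\setminus D\to\oX$ is an open embedding with image in $U$.
\end{itemize}

Indeed, let $X'\subset\oX'$ and $B'\subset\oB'$ be the preimages of $X_1$ and $B_1$, and put $U_{X'}=X'\setminus D$, $U_{B'}=B'\setminus E$. The birational morphisms $m_X:X'\to X$ and $m_B:B'\to B$ are proper with quasi-projective source, hence projective. Since $B_1$ is proper over $B$, it is a closed subvariety of $\oB\times B$. The morphism $X'\to\oB\times B$ induced by $\bar f$ and $f\circ m_X$ factors through $B_1$ generically, hence everywhere. So $\bar f$ restricts to a morphism $f':X'\to B'$ making the diagram commute. Properties (1), (2) and (4) are now immediate. The set $m_X^{-1}(Z)$ is the support of an effective Cartier divisor and lies in $D$. It is thus a union of components of $D\cap X'$, which gives (3).

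The extension $k(B)\subset k(X)$ is a tower of simple transcendental extensions followed by a finite one. We treat the two kinds of extension in turn, and then prove $(*)$. In the next two lemmas, $X$ and $B$ do not refer to the varieties of the theorem.

\subsection{Relative dimension 0}
For a finite extension, normalization is enough.

\begin{lemma}\label{lem-finite}
Let $F\subset K$ be a finite extension of function fields and $S\subset K^\times$ a finite set. There is a finite set $T\subset F^\times$ such that, for every normal model $B$ of $F$, the normalization $X\to B$ of $B$ in $K$ is $(S,T)$-submersive, and the preimage of $B_T$ lies in $X_S$.
\end{lemma}

\begin{proof}
Enlarge $S$ so that it contains a primitive element $\theta$, with minimal polynomial $p$. Let $T$ consist of the discriminant of $p$ and the nonzero coefficients of the minimal polynomials of all $s\in S$. Both $s$ and $s^{-1}$ are integral over any subring of $F$ in which the elements of $T$ are units. This proves the last assertion.

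Let $x\in X$ lie over $b\in B$, and extend $\delta\in\Der(\cO_{B,b},T)$ to $K$ in the unique way. The normal ring $\cO_{X,x}$ is the intersection of its localizations $R'$ at primes of height one, so it suffices to show that $\delta\in\Der(R',S)$ for each of them. As $X\to B$ is finite, $R'$ dominates the localization $R$ of $\cO_{B,b}$ at a prime of height one, and $\delta\in\Der(R,T)$.

Suppose first that $T\subset R^\times$. Then $p'(\theta)$ is a unit of $R[\theta]$, so $R[\theta]$ is \'etale over $R$, hence normal, and $R'$ is a localization of it. Let $p^\delta$ be obtained by applying $\delta$ to the coefficients of $p$. Then $\delta\theta=-p^\delta(\theta)/p'(\theta)\in R[\theta]$, so $\delta$ preserves $R'$. The elements of $S$ are units of $R'$, and we are done.

Otherwise some $\tau\in T$ equals $u\varpi^e$, where $\varpi$ is a uniformizer of $R'$, $u$ is a unit, and $e\ne0$. Let $z_1,\dots,z_l\in R$ lift a transcendence basis over $k$ of the residue field of $R$. The residue field of $R'$ is a finite separable extension of that of $R$, so $d\varpi$ and the $dz_i$ generate $\Omega_{R'/k}$. Let $M\subset\Omega_{K/k}$ be the $R'$-module generated by $d\varpi/\varpi$ and the $dz_i$. It contains $dg$ for all $g\in R'$, and $dg/g$ for all $g\in K^\times$. Writing $du/u=\alpha\,d\varpi+\sum\beta_i\,dz_i$ with $\alpha,\beta_i\in R'$, we find
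$$\frac{d\tau}{\tau}=(e+\alpha\varpi)\frac{d\varpi}{\varpi}+\sum\beta_i\,dz_i .$$
Since $e+\alpha\varpi$ is a unit, $M$ is also generated by $d\tau/\tau$ and the $dz_i$. As a linear form on $\Omega_{K/k}$, $\delta$ sends these generators into $R$. It therefore sends $M$ into $R'$, and $\delta\in\Der(R',S)$.
\end{proof}

\subsection{Relative dimension 1}
Only families of rational curves are needed.

\begin{lemma}\label{lem-line}
Let $F$ be a function field, $t$ a variable, and $S\subset F(t)^\times$ a finite set. There is a finite set $T\subset F^\times$ with the following property. For every nonsingular model $B$ of $F$ there are a nonsingular model $X$ of $F(t)$ and an $(S,T)$-submersive morphism $X\to B$, such that the preimage of $B_T$ is $B_T\times\bP^1$, with coordinate $t$ on $\bP^1$.
\end{lemma}

The proof takes three steps.

\subsubsection{Splitting the functions}
Choose a finite Galois extension $L/F$ with group $G$, and a $G$-stable set of distinct elements $a_1,\dots,a_r\in L$ including $0$ and $1$, such that each $s\in S$ has the form
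$$s=c_s\prod_j(t-a_j)^{e_{s,j}},\qquad c_s\in F^\times,\quad e_{s,j}\in\mathbb Z.$$
Let $\tT\subset L^\times$ consist of the $c_s$ and the differences $a_i-a_j$ for $i\ne j$. Let $T$ be the set given by Lemma~\ref{lem-finite} for $L/F$ and $\tT$. Given $B$, let $\tB$ be its normalization in $L$. Then $\tB\to B$ is $(\tT,T)$-submersive.

\subsubsection{Separating the roots}\label{sec-separate}
Let $Y\subset\tB\times\bP^{r-1}$ be the closure of the image of the rational map from $\tB\times\bP^1$ given, over $\tB$, by
$$t\longmapsto\Bigl[\frac1{t-a_1}:\dots:\frac1{t-a_r}\Bigr].$$
On the preimage $V\subset\tB$ of $B_T$, the differences $a_i-a_j$ are units. The $a_i$ are regular there, since one of them is $0$. By Lagrange interpolation, the polynomials $\prod_{j\ne i}(t-a_j)$ form an $\cO_V$-basis of the polynomials of degree less than $r$. So over $V$ our map is a Veronese embedding. Thus $Y$ is a model of $L(t)$ which equals $V\times\bP^1$ over $V$.

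We claim that $Y\to\tB$ is $(S,\tT)$-submersive. Let $y\in Y$ lie over $b\in\tB$, and choose $i$ so that the $i$-th homogeneous coordinate does not vanish at $y$. Informally, $a_i$ is a root nearest to $t$. The ring $\cO_{Y,y}$ is a localization of $\cO_{\tB,b}[u_1,\dots,u_r]$, where $u_j=(t-a_i)/(t-a_j)$. Extend $\delta\in\Der(\cO_{\tB,b},\tT)$ to $L(t)$ by the rule
$$\delta(t-a_i)=0 .$$
For $j\ne i$ we obtain
$$\frac{\delta(t-a_j)}{t-a_j}=\frac{\delta(a_i-a_j)}{a_i-a_j}\,(1-u_j)\in\cO_{Y,y},
\qquad
\delta u_j=-u_j\,\frac{\delta(t-a_j)}{t-a_j}\in\cO_{Y,y}.$$
Since also $\delta c_s/c_s\in\cO_{\tB,b}$, we have $\delta\in\Der(\cO_{Y,y},S)$. This proves the claim. Consequently $Y\to B$ is $(S,T)$-submersive.

\subsubsection{Averaging}
Let $G$ act on $L(t)$, fixing $t$. It acts on $\tB$ and permutes the functions $1/(t-a_i)$, so it acts on $Y$ over $B$. The quotient $Q=Y/G$ is a model of $F(t)$. Over $B_T$ it equals $(V/G)\times\bP^1=B_T\times\bP^1$.

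We show that $Q\to B$ is $(S,T)$-submersive. Let $q\in Q$ lie over $b\in B$, and let $\delta\in\Der(\cO_{B,b},T)$. Let $R$ be the semilocal ring of $Y$ at the points over $q$, so that $R^G=\cO_{Q,q}$. Consider the ideal of all $c\in R$ for which $c\delta:F\to L(t)$ extends to an element of $\Der(R,S)$. If $\mathfrak m\subset R$ is a maximal ideal, then $\delta$ has an extension $\delta_{\mathfrak m}\in\Der(R_{\mathfrak m},S)$ by \ref{sec-separate}. The set $S$ is finite and $R$ is a localization of a finitely generated $k$-algebra. Clearing denominators therefore gives $c\in R\setminus\mathfrak m$ with $c\delta_{\mathfrak m}\in\Der(R,S)$. So the ideal contains $1$, and $\delta$ has an extension $\delta'\in\Der(R,S)$.

The group $G$ preserves $R$ and fixes $F$ and $S$ pointwise. Hence
$$\frac1{|G|}\sum_{g\in G}g\circ\delta'\circ g^{-1}$$
is again an extension of $\delta$ in $\Der(R,S)$. It commutes with $G$, so it restricts to an element of $\Der(\cO_{Q,q},S)$, as required.

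Finally, let $X\to Q$ be given by Lemma~\ref{lem-res} for the unit ideal. By that lemma it is $(S,S)$-submersive, and it is an isomorphism over the nonsingular open set $B_T\times\bP^1$. This proves Lemma~\ref{lem-line}. \qed

\subsection{Conclusion of the proof}
We return to the notation of \ref{sec-reduction} and prove $(*)$.

\subsubsection{Choosing the functions}
Let $t_1,\dots,t_n$ be a transcendence basis of $k(X)$ over $k(B)$. Put $F_i=k(B)(t_1,\dots,t_i)$ for $0\le i\le n$, and $F_{n+1}=k(X)$. Shrink $U$ so that the rational map $(f,t_1,\dots,t_n)$ defines a morphism $U\to\oB\times(\bP^1)^n$.

Embed $\oX$ in $\bP^N$ so that none of the coordinates $\xi_0,\dots,\xi_N$ vanishes identically on it. Choose a form $h$, of degree $d$ say, that vanishes on $\oX\setminus U$ but not on all of $\oX$. Put
$$S_{n+1}=\{\xi_1/\xi_0,\ \dots,\ \xi_N/\xi_0,\ h/\xi_0^d\}\subset F_{n+1}^\times .$$
Lemma~\ref{lem-finite}, applied to $S_{n+1}$, gives a finite set $S_n\subset F_n^\times$. For $i=n,\dots,1$ in turn, Lemma~\ref{lem-line}, applied to $S_i$, gives a finite set $S_{i-1}\subset F_{i-1}^\times$.

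\subsubsection{Building the models}
Apply Lemma~\ref{lem-res} to $\oB$ and $\cI_{S_0}$. We get a nonsingular model $P_0=\oB'$ with an snc divisor $E$. Its open subset $W_0=P_0\setminus E$ is identified with an open subset of $\oB$, and the elements of $S_0$ are units on $W_0$. Lemmas~\ref{lem-line} and~\ref{lem-finite} now give successive models $P_i$ of $F_i$ and $(S_i,S_{i-1})$-submersive morphisms $P_i\to P_{i-1}$, for $1\le i\le n+1$. The last of these is finite.

Let $Y$ be the closure of the graph of the birational map $P_{n+1}\dashrightarrow\oX$. Let $\cI\subset\cO_Y$ be the product of the pullbacks of the ideal of $E$ and of the ideals $\cI_{S_i}\subset\cO_{P_i}$, $1\le i\le n+1$. Apply Lemma~\ref{lem-res} to $Y$ and $\cI$, obtaining $\oX'$ with an snc divisor $D$. We have a morphism $\oX'\to Y\to\oX$, and a morphism
$$\bar f:\ \oX'\to Y\to P_{n+1}\to P_n\to\dots\to P_0=\oB'$$
with $\bar f^{-1}(E)\subset D$.

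\subsubsection{Checking that the morphism is toroidal}
Let $x'\in\oX'$ have images $y\in Y$ and $p_i\in P_i$, and let $\delta$ be a derivation of $F_0$ logarithmic at $p_0$. Each element of $S_0$ is a unit at $p_0$ times a Laurent monomial in local equations of the components of $E$. Hence $\delta\in\Der(\cO_{P_0,p_0},S_0)$. Extend $\delta$ step by step to $k(X)$, so that its restriction to each $F_i$ lies in $\Der(\cO_{P_i,p_i},S_i)$.

For some $j$, the ring $\cO_{Y,y}$ is a localization of $\cO_{P_{n+1},p_{n+1}}[\xi_0/\xi_j,\dots,\xi_N/\xi_j]$. By \ref{sec-der}, $\delta$ preserves this ring and each of the ideals $(\cI_{S_i})_{p_i}$. It also preserves the ideal of $E$ at $p_0$, so it preserves $\cI_y$. By Lemma~\ref{lem-res}, $\delta$ is logarithmic at $x'$. By Lemma~\ref{lem-crit}, $\bar f$ is toroidal.

\subsubsection{Checking the open embedding}
For $1\le i\le n+1$, let $W_i$ be the part of $(P_i)_{S_i}$ lying over $W_{i-1}$. By Lemma~\ref{lem-line}, $W_i$ is open in $W_{i-1}\times\bP^1$ for $1\le i\le n$. Thus $W_n$ is open in $\oB\times(\bP^1)^n$, and $W_{n+1}\to\oB\times(\bP^1)^n$ is quasi-finite.

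The functions $\xi_j/\xi_0$ and $h/\xi_0^d$ are units on $W_{n+1}$. So the birational map to $\oX$ is defined on $W_{n+1}$ and sends it into $U$. The quasi-finite morphism above factors through $W_{n+1}\to U$, which is therefore quasi-finite too. As $U$ is normal, Zariski's main theorem shows that $W_{n+1}\to U$ is an open embedding.

The open set $Y\setminus V(\cI)$ is the preimage of $W_{n+1}$. It is the graph of $W_{n+1}\to U$, hence isomorphic to $W_{n+1}$. By Lemma~\ref{lem-res}, $\oX'\setminus D$ maps isomorphically onto an open subset of it. This proves $(*)$, and with it Theorem~\ref{th-main}. \qed

\subsubsection{Remark}
The set $S_0$ is chosen before any of the models $P_i$, and little is required of $P_0$. Any nonsingular model $\oB'\to\oB$ with an snc divisor $E$ will do, provided that $\oB'\setminus E$ maps isomorphically onto an open subset of $\oB_{S_0}$. No further blowup of the base is needed.

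\end{document}
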